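\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem}{Problem (Yau \cite{Y}, Problem 59)}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\arccosh}{arccosh}

\title[Prescribed mean curvature and prescribed genus]{Infinitely many embedded surfaces of every positive genus with non-symmetric prescribed mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Problem 59 in Yau's list asks for conditions on a function $h$ on $\R^3$ which guarantee a closed surface of prescribed genus with mean curvature $h$. We give such a condition for all positive genera. If
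\[
h(x)=h_\infty-\frac{a}{|x|^m}+o\Big(\frac1{|x|^m}\Big)\quad\text{as }|x|\to\infty
\]
in the $C^2$ sense, with $h_\infty,a,m>0$, then for every $g\ge1$ there are infinitely many closed embedded surfaces of genus $g$ with mean curvature $h$. No symmetry is assumed, and the smooth function $h$ is arbitrary on bounded sets. The proof carries the intermediate Lyapunov--Schmidt reduction of del Pino, Wei and Yao over to long closed chains of spheres.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main result}

This paper is concerned with closed oriented surfaces $S$ in $\R^3$ which satisfy
\begin{equation}\label{pmc}
H_S(x)=h(x)\quad\text{for all }x\in S.
\end{equation}
Here $h$ is a given smooth function and $H_S$ is the sum of the principal curvatures, so that $H=2$ on the unit sphere with its outer normal.

Equation \eqref{pmc} is the Young--Laplace law for a liquid drop at rest in an external field, with $h$ the pressure. Its solutions are the critical points of the functional
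\begin{equation}\label{energy}
\mathcal E(S)=\operatorname{Area}(S)-\int_S\alpha,\qquad d\alpha=h\,dx_1\wedge dx_2\wedge dx_3 .
\end{equation}
When $S$ bounds a domain $D$, the last integral is $\int_Dh$.

Some hypothesis on $h$ is needed. An embedded solution satisfies $\int_D\nabla h=0$, so there is none if $\partial_1h>0$ everywhere. If $h$ is constant, the only embedded solutions are round spheres, by Alexandrov's theorem \cite{A}. The following question was raised in 1982.

\begin{problem}
Find reasonable conditions on $h$ which ensure that \eqref{pmc} is solved by a closed surface of prescribed genus.
\end{problem}

In genus zero there is a classical answer. Bakelman and Kantor \cite{BK} and Treibergs and Wei \cite{TW} found star-shaped solutions under barrier and monotonicity conditions in a spherical shell. Parametric solutions of genus zero were obtained variationally by Caldiroli and Musina \cite{CMa}. The min-max theory of Zhou and Zhu \cite{ZZ}, extended to $\R^3$ for certain asymptotically constant $h$ by Mazurowski \cite{Maz}, gives almost embedded solutions but does not prescribe their topology. In the recent work \cite{GL} on constant mean curvature in closed three-manifolds, the genus is bounded from above but not prescribed.

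For positive genus, the results that we know of rely on symmetry. Kapouleas \cite{K2} glued finitely many spheres to build slowly rotating drops. There $h$ is a constant plus a small multiple of $x_1^2+x_2^2$, and the smallness depends on the configuration. Finite axially symmetric chains of spheres appear in \cite{B,BM}.

The work closest to ours is that of Caldiroli and Musso \cite{CM}, on embedded tori for the radial function $h=h_\infty-a|x|^{-m}$ near infinity, with $a>0$ and $0<m<2$. Their tori are modelled on a Delaunay surface bent along a large circle, and rotational symmetry reduces the problem to one period. Caldiroli, Iacopetti and Musso \cite{CIM} later proved non-existence results for normal graphs in certain small neighbourhoods of such bent surfaces. We use neither paper, and our solutions are not sought in that form. On a Delaunay surface the size of the necks determines their spacing, whereas below the size, position and axis of each neck are independent unknowns.

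Our theorem gives one condition, imposed only at infinity, which answers Yau's question for all $g\geq1$.

\begin{theorem}\label{main}
For every $m>0$ there is $\delta=\delta(m)>0$ with the following property. Let $h\in C^\infty(\R^3)$ satisfy
\begin{equation}\label{cond}
h(x)=h_\infty-\frac a{|x|^m}+\varphi(x),\qquad
\limsup_{|x|\to\infty}\sum_{l=0}^2|x|^{m+l}|\nabla^l\varphi(x)|<\delta|a|,
\end{equation}
for some constants $h_\infty>0$ and $a\ne0$. Then for every $g\ge1$, equation \eqref{pmc} has infinitely many closed connected immersed solutions of genus $g$, with areas tending to infinity. If $a>0$, these solutions are embedded.
\end{theorem}

To our knowledge, no condition on a fixed $h$ was known to give embedded solutions of every positive genus, even for radial $h$. For tori, the theorem removes both the symmetry and the restriction $m<2$. It also allows a leading term $-b(x/|x|)|x|^{-m}$ with $b$ close to a positive constant in $C^2(S^2)$. The sign condition for embeddedness cannot be dropped (see Section \ref{s:disc}).

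The main idea comes from del Pino, Wei and Yao \cite{dPWY}, who removed the symmetry from the ring-shaped solutions of nonlinear Schr\"odinger equations found by Wei and Yan \cite{WY}. In their \emph{intermediate Lyapunov--Schmidt reduction}, the number of bumps is the large parameter, and each bump moves both across and along a circle. The many reduced equations are controlled by a limiting system of ordinary differential equations. The rotations left in the kernel of that system are then fixed by a variational argument.

We apply this scheme to spheres joined by catenoidal necks. Balanced configurations of spheres go back to Kapouleas \cite{K1}, and the flux formula is that of \cite{KKS}. Weights between $1$ and $2$ on a neck are taken from the work of Mazzeo, Pacard and Pollack \cite{MP,MPP}.

Two further devices are needed. First, the force equations are measured through their partial sums. The errors made at the necks then telescope, so that no rate of convergence is required and every $m>0$ is allowed. Second, each extra handle is made by hanging one more sphere from two consecutive spheres of the chain, by two necks much thinner than the others.

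We use the following conventions.
\begin{itemize}
\item The large parameter is an integer $K$. The letter $C$ stands for positive constants which depend only on $m$.
\item A term $o(1)$ tends to zero as $K\to\infty$, uniformly in all indices and in the data allowed by \eqref{standing} below.
\item The vertical unit vector is $\mathbf e_3$. We write $n(\theta)=(\cos\theta,\sin\theta,0)$ and $\tau=n'$.
\end{itemize}

\section{Description of the construction}

Replacing $h$ by $\lambda h(\lambda\,\cdot)$ preserves \eqref{cond}, so we take $h_\infty=2$. We also take $\delta\le1$. Put
\[
h_0(x)=2-\frac a{|x|^m},\qquad R=\frac1{\sin(\pi/K)},\qquad \eps=\frac2R .
\]
We always assume that $K$ is large and that
\begin{equation}\label{standing}
g\le\sqrt K,\qquad |a|\le R^{m/2},\qquad
\sum_{l=0}^2|x|^{m+l}|\nabla^l\varphi|\le\delta|a|\ \text{ for }|x|\ge R/2 .
\end{equation}
For given $h$ and $g$, this holds for all large $K$.

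\subsection*{The configuration}
Let $\theta_j=2\pi j/K$ and $n_j=n(\theta_j)$. Consider the unit spheres with centres
\begin{align*}
x_j&=Rn_j, &&1\le j\le K,\\
x_{K+l}&=\tfrac12(x_{3l}+x_{3l+1})+\sqrt3\,n(\theta_{3l}+\pi/K), &&1\le l\le g-1 .
\end{align*}
The first $K$ spheres form the \emph{ring}, and the others are \emph{pendants}. The tangencies define an oriented graph with vertex set $\mathsf V$ and edge set $\mathsf E$. The \emph{ring edges} are $(j,j+1)$, labelled by $j$ modulo $K$. The \emph{pendant edges} are $(K+l,3l)$ and $(K+l,3l+1)$.

The graph is connected and $\#\mathsf E-\#\mathsf V+1=g$. Centres which are not joined by an edge are at distance at least $3$. For $e=(i,j)$ we set
\[
u_e=\tfrac12(x_j-x_i),\qquad p_e=\tfrac12(x_i+x_j).
\]
The contact points $p_e$ lie on the equators of the spheres, at mutual distance at least $1$.

Formally, a unit ball feels the force $\frac{4\pi}3\nabla h_0$, and a catenoidal neck of waist $t_e$ pulls on it with a force $2\pi t_e$. This suggests the \emph{balancing condition}
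\begin{equation}\label{bal}
t=\frac{ma}{3R^m},\qquad
t_e=\begin{cases}t&\text{on ring edges},\\ t\eps/\sqrt3&\text{on pendant edges}.\end{cases}
\end{equation}
These numbers have the sign of $a$ and are $o(1)$. With this choice,
\begin{equation}\label{force}
\nabla h_0(x)=\tfrac32\,t\eps\,F(x/R),\qquad F(x)=|x|^{-m-2}x .
\end{equation}

\subsection*{The approximate solution}
Fix a smooth function $\chi$ with $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For an edge $e=(i,j)$, take cylindrical coordinates $(r,\vartheta,z)$ with origin $p_e$ and axis $u_e$. For $|t_e|\le r\le\frac14$ define
\[
P_e(r)=\chi(16r)\,t_e\arccosh\frac r{|t_e|}
+\Big(1-\chi\big(r/\sqrt{|t_e|}\big)\Big)\big(1-\sqrt{1-r^2}\big).
\]
Remove the cap $\{r\le\frac14\}$ around $p_e$ from the spheres $i$ and $j$, and insert the graphs $z=-P_e(r)$ and $z=P_e(r)$ respectively. They agree with the spheres for $r\ge\frac18$. For $r\le\sqrt{|t_e|}$ they form the catenoid
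\[
r=|t_e|\cosh s,\qquad z=t_es .
\]

We obtain a closed connected immersed surface $\Sigma$ of genus $g$, which is embedded if $a>0$. The outer normals of the spheres extend to a unit normal $N$ on $\Sigma$. The waists $\Gamma_e=\{s=0\}$ cut $\Sigma$ into pieces $\Sigma_i$, one for each $i\in\mathsf V$.

Let $\chi_e=\chi(8r)$ on the two graphs of the edge $e$, and $\chi_e=0$ elsewhere. Let $\rho=\chi_er+1-\chi_e$ on these graphs, and $\rho=1$ on the rest of $\Sigma$. Denote by $\hat g$ the induced metric multiplied by $\rho^{-2}$, and set
\[
\|w\|_*=\|\rho^{-3/2}w\|_{C^{2,1/2}(\Sigma,\hat g)},\qquad
\|f\|_{**}=\|\rho^{1/2}f\|_{C^{0,1/2}(\Sigma,\hat g)} .
\]
Fix a smooth function $\psi\ge0$, $\psi\not\equiv0$, supported in a small cap around the north pole of $S^2$. Put $Z_i=\psi(\cdot-x_i)N$ on $\Sigma_i$, extended by zero. Its support does not meet that of any $\chi_e$, and the matrix $\int_{S^2}\psi\,N\otimes N$ is positive definite.

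\subsection*{The unknowns}
Let $\bx=(w,c,\xi,d,q,\gamma)$, where $w\in C^{2,1/2}(\Sigma)$ and
\[
c_i,\xi_i\in\R^3\ (i\in\mathsf V),\qquad d_e,q_e\in\R^3\ (e\in\mathsf E),\qquad\gamma\in\R^3 .
\]
Write $q_e=\sigma_eu_e+\omega_e$ with $\omega_e\perp u_e$, and put
\[
M_e=\exp\big(\sigma_eI+\omega_eu_e^T-u_e\omega_e^T\big).
\]
This is a rotation multiplied by $e^{\sigma_e}$, and $M_eu_e=u_e+q_e+O(|q_e|^2)$. Let $y$ be the position vector of $\Sigma$ and let $Y=y+wN$. Define $X=X_\bx:\Sigma\to\R^3$ by
\begin{equation}\label{X}
X=Y+\xi_i+\sum_{e\ni i}\chi_e\big[d_e-\xi_i+(M_e-I)(Y-p_e)\big]\quad\text{on }\Sigma_i .
\end{equation}
Where $\chi_e=1$, this reads
\begin{equation}\label{sim}
X=p_e+d_e+M_e(Y-p_e),
\end{equation}
so the definitions agree across the waists. Thus each sphere is translated and each neck is moved by a similarity. The vectors $c_i$ and $\gamma$ will be multipliers.

Let $\mathcal X$ be the space of those $\bx$ which satisfy
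\begin{gather}
\int_\Sigma wZ_i\,dA=0\quad(i\in\mathsf V),\label{g1}\\
\int_{\Gamma_e}w\,e^{\sqrt{-1}\,l\vartheta}d\vartheta=\int_{\Gamma_e}\partial_sw\,e^{\sqrt{-1}\,l\vartheta}d\vartheta=0\quad(e\in\mathsf E,\ l=0,1),\label{g2}\\
\sum_{j=1}^Kn_j\times\xi_j=0 .\label{g3}
\end{gather}
Its norm is
\[
\|\bx\|=\max_{i\in\mathsf V,\ e\ni i}\big\{\|w\|_*,\ |c_i|,\ R^{-1}|\xi_i|,\ |d_e-\xi_i|,\ |q_e|,\ |\gamma|\big\}.
\]
A sphere may therefore travel a distance of order $R$, as long as its neighbours follow it. We shall prove Theorem \ref{main} in the following form.

\begin{theorem}\label{main2}
There are $\delta>0$ and $K_0$, depending only on $m$, such that the following holds. If $K\ge K_0$ and \eqref{standing} is satisfied, then there are $Q\in SO(3)$ and $\bx\in\mathcal X$, with $\|\bx\|\le C\delta+o(1)$, for which $Q\circ X_\bx$ is an immersion with mean curvature $h$. It is an embedding if $a>0$.
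\end{theorem}

The proof has three steps. We write $h_Q=h\circ Q$, and we denote by $H(X)$, $N_X$ and $dA_X$ the mean curvature, normal and area element of $X$.

\medskip\noindent\textbf{Step 1: Solving the problem up to a torque.}
The normalized force on the $i$-th piece is
\[
B_i=\frac1{2\pi t}\int_{\Sigma_i}\big(h_Q(X)-H(X)\big)N_X\,dA_X .
\]
For every $Q\in SO(3)$ we find $\bx=\bx(Q)$ such that
\begin{equation}\label{proj}
\begin{cases}
h_Q(X)-H(X)-\sum_{i}c_i\cdot Z_i=0,\\
B_j-\eps\,\gamma\times n_j=0&\text{for }1\le j\le K,\\
B_i=0&\text{for }i>K.
\end{cases}
\end{equation}
We write $\cS_Q(\bx)$ for the left-hand side of \eqref{proj}. It takes values in the space $\mathcal Y$ of pairs $(f,b)$, with $b\in(\R^3)^{\mathsf V}$, normed by
\begin{equation}\label{Ynorm}
\|(f,b)\|=\|f\|_{**}+\max_{1\le J\le K}\Big|\sum_{j=1}^Jb_j\Big|+\eps^{-1}\max_{i>K}|b_i| .
\end{equation}
The last term is absent when $g=1$.

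\medskip\noindent\textbf{Step 2: Choosing the rotation.}
At a critical point of the function $Q\mapsto\mathcal E(Q\circ X_{\bx(Q)})$ we show that $\gamma=0$. All the $c_i$ then vanish.

\medskip\noindent\textbf{Step 3: Embeddedness.}
Near a neck, the two sheets can be closer to each other than the bound $|w|\le\|w\|_*r^{3/2}$. For $a>0$ we use the equation to separate them.

\medskip
Section \ref{s:prel} contains the basic expansions. Steps 1 and 2 occupy Sections \ref{s:LS} and \ref{s:var}, and Section \ref{s:disc} discusses the hypotheses. The limit system and Step 3 are treated in the appendices.

\section{Preliminaries}\label{s:prel}

We begin with the geometry of $\Sigma$. Let $A_\Sigma$ be its second fundamental form.

\begin{lemma}\label{geom}
\begin{enumerate}
\item[(i)] The metric $\hat g$ has bounded geometry. The tensors $\rho^{-1}A_\Sigma$ and $d\log\rho$ are bounded in this metric, together with all their derivatives. The bounds do not depend on $K$.
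\item[(ii)] We have $\|H_\Sigma-2\|_{**}=o(1)$.
\item[(iii)] Away from the contact points, $\Sigma_i-x_i$ converges smoothly to $S^2$ as $K\to\infty$.
\item[(iv)] Let $y_K$ lie on the neck $e=e(K)$, with $\rho_K=\rho(y_K)\to0$, and dilate $\Sigma$ by $\rho_K^{-1}$. Up to rigid motions and a subsequence, the surface based at $y_K$ converges smoothly on compact sets. The limit is a catenoid if $\rho_K/|t_e|$ is bounded, and a punctured plane if $\rho_K/|t_e|\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r\le\sqrt{|t_e|}$ the surface is a catenoid, and $\hat g=ds^2+d\vartheta^2$. For $2|t_e|\le r\le\frac14$, the definition of $P_e$ gives
\[
|(r\partial_r)^lP_e'|\le C_l\,\big(r+|t_e|/r\big),\qquad l\ge0 .
\]
This proves (i) and (iv). Statement (iii) holds because $t_e\log|t_e|\to0$.

For $r\ge\sqrt{|t_e|}$, the right-hand side above is at most $2C_lr$. Hence $H_\Sigma$ is bounded in $C^1(\Sigma,\hat g)$, and the region $\{\rho\le\rho_0\}$ contributes at most $C\rho_0^{1/2}$ to the norm in (ii). By (iii), the rest contributes $o(1)$ for each fixed $\rho_0$.
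\end{proof}

Next we express $B_i$ through fluxes. Fix a small $\eta_0\in(0,\frac14]$, independent of $K$, and let $\mathcal B=\{\|\bx\|\le\eta_0\}$. For $\bx\in\mathcal B$, the map $X$ is an immersion with $R/2\le|X|\le2R$, and its metric is uniformly comparable to that of $\Sigma$.

Let $\mathsf C_e$ be the cone over $X(\Gamma_e)$ with vertex $p_e+d_e$. We orient it so that
\[
\widehat\Sigma_i=X(\Sigma_i)+\sum_{e\ni i}\pm\,\mathsf C_e
\]
is a cycle. Here and below, the upper sign is used when $e$ starts at $i$, and the lower sign when $e$ ends at $i$. Let $V_i$ be the signed volume enclosed by $\widehat\Sigma_i$.

For $e=(i,j)$, let $\nu$ be the outer conormal of $X(\Sigma_i)$ along $X(\Gamma_e)$. Writing $d\mathbf A$ for the vector area element, set
\[
\cF_e=\frac1{2\pi t}\Big(\int_{X(\Gamma_e)}\nu-\int_{\mathsf C_e}h_Q\,d\mathbf A\Big),\qquad
G_i=\frac1{2\pi t\eps}\int_{\widehat\Sigma_i}h_Q\,d\mathbf A .
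\]
Integrating the identity $\Delta X=-H(X)N_X$ over $\Sigma_i$, we obtain the exact formula
\begin{equation}\label{flux}
B_i=\sum_{e\ni i}\pm\,\cF_e+\eps G_i .
\end{equation}

We first expand these quantities for the model function $h_0$. The symbol $O_2(\lambda)$ denotes a smooth map on $\mathcal B$ which is bounded by $C\lambda$ together with its first two derivatives. The symbol $o_2(1)$ has the corresponding meaning. We also put $\widetilde X_i=X-x_i-\xi_i$ on $\Sigma_i$. The derivative of $\widetilde X_i$ at $0$ in the direction $\bx$ has normal component
\begin{equation}\label{v}
v_i=w+\sum_{e\ni i}\chi_e\big[d_e-\xi_i+(\sigma_eI+\omega_eu_e^T-u_e\omega_e^T)(y-p_e)\big]\cdot N .
\end{equation}

\begin{lemma}\label{expand}
With $h_0$ in place of $h_Q$, the following hold.
\begin{enumerate}
\item[(i)] In the norm $\|\cdot\|_{**}$, we have $H(X)=O_2(1)$ and $h_0(X)-2=O_2(|t|)$.
\item[(ii)] For every edge, $\cF_e=\dfrac{t_e}t\big(M_eu_e+o_2(1)\big)$.
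\item[(iii)] For every vertex, $G_i=\dfrac3{4\pi}V_i\,F\Big(\dfrac{x_i+\xi_i}R\Big)+o_2(1)$. Moreover $V_i=O_2(1)$, and
\[
V_i(0)=\frac{4\pi}3+o(1),\qquad DV_i(0)\bx=\int_{\Sigma_i}v_i\,dA+o(1)\|\bx\| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{X}, we have $\widetilde X_i=O_2(1)$ in $C^1(\Sigma_i)$ for the induced metric.

(i) By Lemma \ref{geom}(i) and scaling,
\[
H(Y)=H_\Sigma+\rho^{-1}\mathcal H\big(y,j^2(w/\rho)\big).
\]
Here $j^2$ is the $2$-jet in the metric $\hat g$, the function $\mathcal H$ is smooth with uniform bounds near the zero jet, and $\mathcal H(y,0)=0$. Since $w/\rho=\rho^{1/2}(\rho^{-3/2}w)$, it follows that $H(Y)=O_2(1)$ in $\|\cdot\|_{**}$.

Where $\chi_e=1$, formula \eqref{sim} gives $H(X)=e^{-\sigma_e}H(Y)$. On the rest of $\Sigma_i$ the weight $\rho$ is bounded below, and $\widetilde X_i$ is a small $C^{2,1/2}$ perturbation of a piece of $S^2$. It depends smoothly on $w$ and on the at most three pairs $(d_e-\xi_i,q_e)$. This proves the first claim.

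For the second claim, we have $|\nabla^l(h_0-2)|\le C_l|t|R^{-l}$ for $R/2\le|x|\le2R$. On the other hand, the first two derivatives of $X$ with respect to $\bx$ are $O(R)$ in $C^1$. The chain rule gives the result.

(ii) Near the waist, $(Y-p_e)/|t_e|$ is the normal graph over a unit catenoid of the function $w/|t_e|$. This function is $O(|t_e|^{1/2}\|w\|_*)$ in $C^2$. For $w=0$, the conormal integral of $Y$ equals $2\pi t_eu_e$. Under \eqref{sim} this integral is multiplied by $M_e$, so
\[
\int_{X(\Gamma_e)}\nu=2\pi t_eM_e\big(u_e+O_2(|t_e|^{1/2})\big).
\]
The integral over the cone is $O_2(t_e^2)$.

(iii) Since $\int_{\widehat\Sigma_i}d\mathbf A=0$, we may subtract the constant $h_0(x_i+\xi_i)$ in the definition of $G_i$. By \eqref{force},
\[
h_0(X)-h_0(x_i+\xi_i)=\tfrac32t\eps\Big[F\Big(\frac{x_i+\xi_i}R\Big)\cdot\widetilde X_i+O_2(R^{-1})\Big],
\]
and the same expansion holds on the cones. By Stokes' theorem, $\int_{\widehat\Sigma_i}(b\cdot x)\,d\mathbf A=V_ib$ for every $b\in\R^3$. This gives the formula for $G_i$. The statements on $V_i$ follow from Lemma \ref{geom}(iii) and the first variation of volume, since the cones have area $o(1)$.
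\end{proof}

We split $\cS_Q=\cS_0+\cP_Q$, where $\cS_0$ is defined with $h_0$ in place of $h_Q$. As $h_0$ is radial, the remainder is
\[
\cP_Q(\bx)=\Big(\varphi_Q(X),\ \Big(\frac1{2\pi t}\int_{X(\Sigma_i)}\varphi_Q\,d\mathbf A\Big)_{i\in\mathsf V}\Big),\qquad\varphi_Q=\varphi\circ Q .
\]
It is smooth in $(Q,\bx)$.

\begin{lemma}\label{error}
As maps from $\mathcal B$ to $\mathcal Y$, we have $\cS_0=O_2(1)$, $\|\cS_0(0)\|=o(1)$, and
\[
\|\cP_Q\|+\|D_\bx\cP_Q\|+\|D_Q\cP_Q\|\le C\delta .
\]
\end{lemma}

\begin{proof}
The first component of $\cS_0$ is covered by Lemmas \ref{geom}(ii) and \ref{expand}(i).

In the partial sums of \eqref{flux}, the fluxes of the ring edges telescope. The pendant edges contribute $O_2(g\eps)$, which is $o_2(1)$ by \eqref{standing}. Therefore
\begin{equation}\label{partial}
\sum_{j=1}^JB_j=M_Ju_J-M_0u_0+\eps\sum_{j=1}^JG_j+o_2(1).
\end{equation}
For a pendant $i$ with edges $e,e'$ we have
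\begin{equation}\label{pend}
\eps^{-1}B_i=\tfrac1{\sqrt3}\big(M_eu_e+M_{e'}u_{e'}\big)+G_i+o_2(1).
\end{equation}
Since $\eps K\le2\pi$, this shows that $\cS_0=O_2(1)$. At $\bx=0$, the expressions \eqref{partial} and \eqref{pend} are $o(1)$, because
\[
G_i(0)=\frac{x_i}{|x_i|}+o(1),\qquad u_j-u_{j-1}=-\eps n_j,\qquad u_e+u_{e'}=-\sqrt3\,\frac{x_i}{|x_i|}.
\]

We turn to $\cP_Q$. For $R/2\le|x|\le2R$, condition \eqref{standing} gives
\begin{equation}\label{phi}
|\nabla^l\varphi_Q|\le C\delta|t|R^{-l},\qquad l=0,1,2 .
\end{equation}
So the first component of $\cP_Q$ and its derivative in $\bx$ are $O(\delta|t|)$.

In the second component, write $X(\Sigma_i)=\widehat\Sigma_i-\sum\pm\mathsf C_e$. After subtraction of $\varphi_Q(x_i+\xi_i)$, the cycle contributes $O(\delta\eps)$. Each cone contributes $O(\delta t_e^2)$. The same bounds hold for the first derivatives in $\bx$. The cones of the ring edges telescope in \eqref{Ynorm}, and $t_e^2\le\eps$ on the pendant edges. This bounds $\cP_Q$ and $D_\bx\cP_Q$.

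The bound for $\cP_Q$ used \eqref{phi} only for $l\le1$. For a skew matrix $A$ with $|A|\le1$, the derivative of $\varphi_Q$ along $Q\exp(sA)$ is $\nabla\varphi_Q\cdot Ax$. This function satisfies \eqref{phi} for $l\le1$, and the bound for $D_Q\cP_Q$ follows.
\end{proof}

\section{The Lyapunov--Schmidt reduction}\label{s:LS}

This section carries out Step 1. Its result is the following.

\begin{proposition}\label{reduce}
Let $\eta\in(0,\eta_0]$. If $\delta$ is small and $K$ is large, depending only on $m$ and $\eta$, then there is a smooth map $Q\mapsto\bx(Q)$ from $SO(3)$ to $\mathcal X$ such that $\bx(Q)$ solves \eqref{proj} and
\[
\|\bx(Q)\|\le C\delta+o(1)\le\eta,\qquad\|D_Q\bx(Q)\|\le C .
\]
\end{proposition}

\subsection{Linear analysis}
Let $\cL=D\cS_0(0)$. Along the ring, $\cL$ will reduce to a discretization of the linearized equations of an inextensible string in the force field $F$. The next lemma, proved in Appendix \ref{appA}, says that this limit is degenerate only along rotations.

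\begin{lemma}\label{ode}
Let $m>0$ and $\gamma\in\R^3$. Suppose that $\zeta,q:\R/2\pi\mathbb Z\to\R^3$ satisfy
\begin{equation}\label{limit}
\zeta'=q-(q\cdot\tau)\tau,\qquad q'+DF(n)\zeta=\gamma\times n,\qquad\int_0^{2\pi}n\times\zeta\,d\theta=0 .
\end{equation}
Then $\gamma=0$ and $\zeta=q=0$.
\end{lemma}

\begin{lemma}\label{linear}
For $K$ large, $\cL:\mathcal X\to\mathcal Y$ is an isomorphism, and $\|\cL^{-1}\|\le C$.
\end{lemma}

\begin{proof}
The Jacobi operator $L=\Delta_\Sigma+|A_\Sigma|^2$ has Fredholm index zero. Besides $w$ there are $6\#\mathsf V+6\#\mathsf E+3$ unknowns. There are $3\#\mathsf V+6\#\mathsf E+3$ independent constraints in \eqref{g1}--\eqref{g3}, and $3\#\mathsf V$ force equations. Hence $\cL$ has index zero, and it is enough to prove that $\|\bx\|\le C\|\cL\bx\|$.

Suppose this fails. Then along a sequence $K\to\infty$, with data satisfying \eqref{standing}, there are $\bx\in\mathcal X$ with $\|\bx\|=1$ and $\|\cL\bx\|\to0$. We pass to subsequences freely.

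\medskip\noindent\textbf{Claim 1.} \emph{Uniformly in $i$ and in $e\ni i$,}
\begin{equation}\label{c1}
c_i=o(1),\qquad d_e-\xi_i\mp\omega_e=o(1),\qquad DV_i(0)\bx=o(1).
\end{equation}
\emph{Moreover, $v_i\to0$ uniformly on $\{\rho\ge\rho_0\}$ for every $\rho_0>0$.}

Take any sequence of vertices $i=i(K)$, and translate $x_i$ to the origin. We may assume that the contact points and the vectors $c_i$, $d_e-\xi_i$, $q_e$ converge. We may also assume that $w$ and $v_i$ converge in $C^2$ away from the contact points. We keep the same letters for the limits.

The linearization of $-H$ in the direction of a vector field $W$ is $L(W\cdot N)-W\cdot\nabla H_\Sigma$, and it vanishes on translations. By Lemmas \ref{geom}(iii) and \ref{expand}(i), the limit satisfies
\[
(\Delta_{S^2}+2)v_i=\psi\,c_i\cdot N
\]
away from the contact points. Since $v_i$ is bounded, the equation holds on all of $S^2$. Testing it with $c_i\cdot N$ gives $c_i=0$. Hence $v_i=\beta\cdot N$ for some $\beta\in\R^3$. On the support of $\psi$ we have $v_i=w$, so \eqref{g1} gives $\beta=0$.

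On $S^2$ we have $y-p_e=N\mp u_e$. Near $p_e$, formula \eqref{v} therefore becomes
\[
0=w+(d_e-\xi_i\mp\omega_e)\cdot N+\sigma_e(1\mp u_e\cdot N).
\]
The first term is $O(r^{3/2})$ and the last is $O(r^2)$. A function $b\cdot N$ on $S^2$ which vanishes at a point together with its gradient has $b=0$. Thus $d_e-\xi_i\mp\omega_e=0$ in the limit. Finally, $DV_i(0)\bx\to0$ by Lemma \ref{expand}(iii) and the boundedness of $v_i$. The sequence of vertices was arbitrary, so Claim 1 follows.

In particular,
\begin{equation}\label{link}
\xi_j-\xi_i=2\omega_e+o(1)\quad\text{for every edge }e=(i,j).
\end{equation}

\medskip\noindent\textbf{Claim 2.} \emph{The quantities $\gamma$, $q_e$, $d_e-\xi_i$ and $\xi_i/R$ tend to zero uniformly.}

Put $\zeta_j=\xi_j/R$ for $1\le j\le K$. We differentiate \eqref{partial} and use Lemma \ref{expand}(iii), \eqref{c1} and \eqref{link}. This gives
\begin{equation}\label{discrete}
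\begin{gathered}
\zeta_{j+1}-\zeta_j=\eps\big(q_j-(q_j\cdot u_j)u_j+o(1)\big),\\
q_J-q_0+\eps\sum_{j=1}^J\big(DF(n_j)\zeta_j-\gamma\times n_j\big)=o(1),
\end{gathered}
\end{equation}
for all $j$ and all $1\le J\le K$. Here $u_j=\tau(\theta_j+\pi/K)$ and $\eps K\to2\pi$.

Interpolate $\zeta_j$ and $q_j$ linearly between the points $\theta_j$. By \eqref{discrete}, the first interpolants are uniformly Lipschitz, and the second are within $o(1)$ of uniformly Lipschitz functions. Both are bounded, so they converge uniformly along a subsequence. The limits are periodic, and by \eqref{discrete} and \eqref{g3} they solve \eqref{limit}. By Lemma \ref{ode}, we conclude that $\gamma$, $\zeta_j$ and $q_j$ tend to zero uniformly on the ring.

Now take any sequence of pendants $i=K+l$, with edges $e,e'$. By \eqref{link} we have $\xi_i/R\to0$ and
\[
\omega_{e'}-\omega_e=\omega_{3l}+o(1)=o(1).
\]
So $\omega_e$ and $\omega_{e'}$ have a common limit $\omega$. It is orthogonal to the limits of $u_e$ and $u_{e'}$, which make an angle $\pi/3$. Differentiating \eqref{pend}, we find in the limit
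\[
\sigma_eu_e+\sigma_{e'}u_{e'}+2\omega=0 .
\]
Hence $\omega=0$ and $\sigma_e=\sigma_{e'}=0$. Together with \eqref{c1}, this proves Claim 2.

\medskip\noindent\textbf{Conclusion.}
We now know that $\|w\|_*=1$ for large $K$. Since $\cL$ is uniformly bounded and the derivative of $h_0(X)$ is $O(|t|)$, we also have $\|Lw\|_{**}\to0$. Apply the Schauder estimates to $\rho^2L=\Delta_{\hat g}+\rho^2|A_\Sigma|^2$. They give points $y_K$ at which $\rho^{-3/2}|w|\ge1/C$. By Claims 1 and 2, $\rho_K=\rho(y_K)$ tends to zero.

Dilate the surface by $\rho_K^{-1}$, as in Lemma \ref{geom}(iv). The functions $\rho_K^{-3/2}w$ converge to a Jacobi field $w_\infty\not\equiv0$ with $|w_\infty|\le r^{3/2}$.

On the punctured plane, $w_\infty$ extends to an entire harmonic function. It is affine by the bound at infinity, and then zero by the bound at the origin.

On the catenoid,
\[
\big(\partial_s^2+\partial_\vartheta^2+2\cosh^{-2}s\big)w_\infty=0,\qquad|w_\infty|\le C'\cosh^{3/2}s
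\]
for some constant $C'$. The Fourier modes of order $0$ and $1$ have zero Cauchy data at $s=0$ by \eqref{g2}, so they vanish. A mode of order $l\ge2$ is a combination of $(l-\tanh s)e^{ls}$ and $(l+\tanh s)e^{-ls}$. Unless it vanishes, it grows like $e^{l|s|}$ at one end, which the bound excludes.

In both cases $w_\infty=0$, a contradiction.
\end{proof}

\subsection{Nonlinear analysis}

\begin{proof}[Proof of Proposition \ref{reduce}]
System \eqref{proj} is the fixed point problem for
\[
\mathcal A_Q(\bx)=\bx-\cL^{-1}\cS_Q(\bx).
\]
Lemmas \ref{error} and \ref{linear} give
\[
\|\mathcal A_Q(0)\|\le C\delta+o(1),\qquad
\|D_\bx\mathcal A_Q(\bx)\|\le C(\|\bx\|+\delta),\qquad
\|D_Q\mathcal A_Q\|\le C\delta .
\]
Decrease $\eta$ so that $C\eta\le\frac14$. Then take $\delta$ so small and $K$ so large that $C\delta\le\frac14$ and $\|\mathcal A_Q(0)\|\le\eta/4$.

For every $Q$, the map $\mathcal A_Q$ is now a $\frac12$-contraction of the ball $\{\|\bx\|\le\eta\}$. Its unique fixed point satisfies $\|\bx(Q)\|\le2\|\mathcal A_Q(0)\|$. It is smooth in $Q$ by the implicit function theorem, and $\|D_Q\bx\|\le2\|D_Q\mathcal A_Q\|$.
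\end{proof}

\section{Proof of Theorem \ref{main}: variational reduction}\label{s:var}

Define the reduced energy
\[
\Phi(Q)=\mathcal E\big(Q\circ X_{\bx(Q)}\big),\qquad Q\in SO(3).
\]
By Proposition \ref{reduce}, it is a smooth function on a compact manifold.

\begin{lemma}\label{crit}
Let $\eta$ be small and $K$ large. If $Q$ is a critical point of $\Phi$, then $X=X_{\bx(Q)}$ satisfies $H(X)=h_Q(X)$.
\end{lemma}

\begin{proof}
The first equation in \eqref{proj} gives
\[
2\pi tB_i=\int_{\Sigma_i}(c_i\cdot Z_i)N_X\,dA_X=\Big(\int_{S^2}\psi\,N\otimes N+O(\eta)\Big)c_i .
\]
For $\eta$ small we deduce that
\begin{equation}\label{cB}
|c_i|\le C|t|\,|B_i| .
\end{equation}
So $c_i=0$ on the pendants and $|c_j|\le C|t|\eps|\gamma|$ on the ring. It remains to show that $\gamma=0$.

Let $A$ be the skew matrix with $Ax=\gamma\times x$. A dot will denote the derivative along $Q\exp(sA)$ at $s=0$. The first variation of \eqref{energy} gives
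\[
0=-\dot\Phi=\sum_{j=1}^K\int_{\Sigma_j}(c_j\cdot Z_j)\,N_X\cdot(AX+\dot X)\,dA_X .
\]
On the support of $Z_j$ we have $X=y+wN+\xi_j$. Also $\|\dot w\|_*\le C|\gamma|$ by Proposition \ref{reduce}. Thus, on this support,
\[
AX+\dot X=\gamma\times(x_j+\xi_j)+\dot\xi_j+O(|\gamma|).
\]
We divide by $2\pi t$ and use \eqref{proj} and \eqref{cB}, to get
\[
0=\eps\sum_{j=1}^K(\gamma\times n_j)\cdot\big(\gamma\times(Rn_j+\xi_j)+\dot\xi_j\big)+O(|\gamma|^2).
\]
The terms containing $\dot\xi_j$ add up to $\eps\,\gamma\cdot\sum_jn_j\times\dot\xi_j$, which is zero by \eqref{g3}. Furthermore,
\[
\eps R=2,\qquad|\xi_j|\le\eta R,\qquad\sum_{j=1}^K|\gamma\times n_j|^2\ge\frac K2|\gamma|^2 .
\]
It follows that $0\ge(K-2\eta K-C)|\gamma|^2$. Since $\eta\le\frac14$, we get $\gamma=0$ for large $K$.
\end{proof}

Step 3 is the following lemma, which is proved in Appendix \ref{appB}.

\begin{lemma}\label{embed}
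Let $a>0$, and let $\eta$ be small and $K$ large. If $\|\bx\|\le\eta$ and $H(X_\bx)=h_Q(X_\bx)$, then $X_\bx$ is an embedding.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{main2} and \ref{main}]
Fix $\eta$ as in Lemmas \ref{crit} and \ref{embed}. Then fix $\delta$ as in Proposition \ref{reduce}, and take $K$ large. None of these choices depends on $a$ or $g$. Choosing for $Q$ a maximum point of $\Phi$ proves Theorem \ref{main2}.

Given $h$ and $g$, condition \eqref{standing} holds for all large $K$. For each such $K$ we obtain a closed connected solution of genus $g$, which is smooth by elliptic regularity. Its area is at least $K/C$ and it lies in $\{R/2\le|x|\le2R\}$. Hence infinitely many of these surfaces are distinct.
\end{proof}

\section{Further remarks and discussion}\label{s:disc}

\subsection{The sign of $a$}
Suppose that $h$ is positive, radial and strictly decreasing in $|x|$. An example is $h=2+(1+|x|^2)^{-m/2}$, which satisfies \eqref{cond} with $a=-1$. Then every closed connected embedded solution is a round sphere.

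This follows from Alexandrov's reflection method. For a unit vector $b$, move the plane $\{x\cdot b=\lambda\}$ down from $\lambda=+\infty$ to its first critical position $\lambda(b)$. The plane cannot pass the centre of mass of the enclosed domain. So, after replacing $b$ by $-b$ if necessary, we have $\lambda(b)\ge0$. At each of its points $x$, the reflected cap then has mean curvature at most $h(x)$. By the maximum principle and Hopf's lemma, the surface is symmetric about the critical plane. Strict monotonicity of $h$ forces $\lambda(b)=0$. Thus every plane through the origin is a plane of symmetry.

The embeddedness statement in Theorem \ref{main} is therefore false for $a<0$.

\subsection{Genus zero}
Our construction needs a closed ring and gives nothing for $g=0$. However, the hypotheses of \cite{BK,TW} concern a bounded shell, while \eqref{cond} concerns only infinity. The two can be imposed together, and for $a>0$ they give embedded solutions of every genus $g\ge0$.

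\subsection{Strong anisotropy}
Condition \eqref{cond} is sufficient, and we do not claim that it characterizes the functions in Yau's problem. The smallness of $\delta$ keeps the limiting string close to a circle. Without it one would need an embedded closed equilibrium of the string, and the force would have to keep both necks of each pendant under tension.

\begin{question}
Does Theorem \ref{main} hold with the leading term $-b(x/|x|)|x|^{-m}$, for every smooth positive function $b$ on $S^2$?
\end{question}

\appendix

\section{The limit system and proof of Lemma \ref{ode}}\label{appA}

The matrix $DF(n)=I-(m+2)nn^T$ is symmetric and fixes $\gamma\times n$. Since $\gamma\times\tau$ is orthogonal to $\tau$, two integrations by parts give
\[
\int_0^{2\pi}q'\cdot(\gamma\times n)=-\int_0^{2\pi}\zeta'\cdot(\gamma\times\tau)=-\int_0^{2\pi}\zeta\cdot(\gamma\times n).
\]
Testing the second equation of \eqref{limit} with $\gamma\times n$, we get $\int_0^{2\pi}|\gamma\times n|^2=0$. So $\gamma=0$.

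Write $\zeta=f_1n+f_2\tau+f_3\mathbf e_3$ and $\sigma=q\cdot\tau$. The first equation of \eqref{limit} says that
\[
f_2'+f_1=0,\qquad q=(f_1'-f_2)n+\sigma\tau+f_3'\mathbf e_3 .
\]
The second equation then becomes
\[
f_1''-mf_1=\sigma,\qquad(\sigma+f_1)'=0,\qquad f_3''+f_3=0 .
\]
The function $f_1=-f_2'$ has mean zero, and hence so does $\sigma$. Therefore $\sigma=-f_1$ and
\[
f_1''-(m-1)f_1=0 .
\]
The same operator appears, to leading order, in the limit system of \cite{dPWY}. Since $l^2+m-1>0$ for every integer $l\ne0$, we get $f_1=\sigma=0$.

It follows that $f_2$ is constant, while $f_3$ is a combination of $\cos\theta$ and $\sin\theta$. In other words, $\zeta=\beta\times n$ for some $\beta\in\R^3$. The scalar product of the last condition in \eqref{limit} with $\beta$ gives $\int_0^{2\pi}|\beta\times n|^2=0$. Thus $\zeta=0$, and then $q=0$. \qed

\section{Embeddedness and proof of Lemma \ref{embed}}\label{appB}

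\noindent\textbf{Claim.} \emph{There is $r_1\in(0,\frac1{32})$ such that, for $\eta$ small and $K$ large, $X$ is injective on the part $\{r\le r_1/2\}$ of each neck.}

\medskip
Fix an edge $e$, and write $T=t_e>0$ and $\kappa(r)=T\arccosh(r/T)$. By \eqref{sim} we may work with $Y$ instead of $X$. In the proof of the Claim, $x$ and $x'$ denote points of the plane $u_e^\perp$, and $r=|x|$.

Over the annulus $2T\le r\le r_1$, the upper sheet of $Y$ is a graph $z=f(x)$. By scaling, for $l=0,1,2$,
\begin{equation}\label{B1}
|\nabla^l(f-P_e)|\le C\eta\,r^{3/2-l},\qquad\text{and hence}\qquad|\nabla^l(f-\kappa)|\le Cr^{3/2-l}.
\end{equation}
Its mean curvature is $e^{\sigma_e}h_Q(X)=H_0+O(r)$, where
\[
H_0=e^{\sigma_e}h_Q(p_e+d_e)=2+O(\eta)+o(1).
\]
Thus
\[
\Delta f-\frac{\nabla^2f(\nabla f,\nabla f)}{1+|\nabla f|^2}=\big(H_0+O(r)\big)\sqrt{1+|\nabla f|^2}.
\]
We subtract the minimal surface equation for $\kappa$, and use \eqref{B1} together with $|\nabla\kappa|+r|\nabla^2\kappa|\le CT/r$. The function
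\[
E=\big(1-\chi(r/(2T))\big)\Big(f-\kappa-\frac{H_0}4r^2\Big),
\]
extended by zero to $r\le2T$, then satisfies
\begin{equation}\label{B2}
|\Delta E|\le C\big(T^2r^{-5/2}+r^{1/2}\big)\quad\text{for }2T\le r\le r_1 .
\end{equation}
The terms coming from the cut-off are $O(T^{-1/2})$ on $2T\le r\le4T$, so they are included in \eqref{B2}. On the circle $r=r_1$ we have $P_e-\kappa=r_1^2/2+O(r_1^4)$, and therefore
\begin{equation}\label{B3}
|E|\le C\big(\eta\,r_1^{3/2}+r_1^4\big)+o(1).
\end{equation}

Consider the fundamental solution with its first-order Taylor polynomial at $x=0$ removed:
\[
\mathcal G(x,x')=\frac1{2\pi}\Big(\log|x-x'|-\log|x'|+\frac{x\cdot x'}{|x'|^2}\Big).
\]
It is bounded by $Cr/|x'|$ for $|x'|\le r/2$, and by $Cr^2/|x'|^2$ for $|x'|\ge2r$. The integral of $|\mathcal G(x,\cdot)|$ over the remaining annulus is at most $Cr^2$. By \eqref{B2}, the function
\[
E_1(x)=\int_{|x'|\le r_1}\mathcal G(x,x')\,\Delta E(x')\,dx'
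\]
satisfies
\[
|E_1|\le C\big(T^{1/2}r+r_1^{1/2}r^2\big)\quad\text{for }4T\le r\le r_1 .
\]
The difference $E-E_1$ is harmonic in the disc $\{r<r_1\}$, and it vanishes at the origin together with its gradient. It is therefore bounded by $C(r/r_1)^2$ times its maximum modulus on $r=r_1$. With \eqref{B3}, we obtain for fixed $r_1$
\[
|E|\le CT^{1/2}r+C\big(r_1^{1/2}+\eta\,r_1^{-1/2}+o(1)\big)r^2\quad\text{for }4T\le r\le r_1 .
\]

Choose first $r_1$, then $\eta$, and then $K$, so that the coefficient of $r^2$ is at most $\frac18$ and $H_0\ge\frac32$. For $4T\le r\le r_1$ we then have
\[
f\ge\kappa+\tfrac14r^2-CT^{1/2}r\ge T\big(\arccosh(r/T)-C^2\big).
\]
So $f>0$ for $\Lambda T\le r\le r_1$, where $\Lambda\ge4$ is a fixed constant. In the same way, the lower sheet is the graph of a negative function on this annulus, and the two graphs are disjoint there.

After dilation by $T^{-1}$, the part $\{r\le2\Lambda T\}$ converges in $C^1$ to a compact piece of the catenoid. Hence it is embedded for large $K$. This proves the Claim.

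\medskip
We now consider the whole surface. Since $a>0$, the surface $\Sigma$ is embedded. There is $r_2>0$, depending only on $r_1$, such that two distinct points $y,y'\in\Sigma$ with $|y-y'|\le r_2$ are in one of two situations.
\begin{itemize}
\item Both lie in the part $\{r\le r_1/2\}$ of one neck. Then $X(y)\ne X(y')$ by the Claim.
\item Both lie in a small disc contained in one set $\Sigma_i\cap\{\rho\ge r_1/4\}$. On this disc, $X-\xi_i$ is $C\eta$-close to the inclusion in $C^1$, so it is injective.
\end{itemize}

It remains to treat the case $|y-y'|\ge r_2$. The distance between two vertices $i,j$ in the graph is at most $C|x_i-x_j|$, so $|\xi_i-\xi_j|\le C\eta|x_i-x_j|$. It follows that
\[
\big|(X(y)-y)-(X(y')-y')\big|\le C\eta\,(1+|y-y'|)<|y-y'|,
\]
provided $\eta$ is small in terms of $r_2$. Hence $X$ is injective, and it is an embedding. \qed

\end{document}
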